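\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\def\eps{\varepsilon}\def\s{\mathfrak{s}}\def\K{\mathfrak{K}}\def\cc{\mathfrak{c}}
\def\R{\mathbb{R}}\def\N{\mathbb{N}}
\def\CA{\mathcal{A}}\def\CD{\mathcal{D}}\def\CF{\mathcal{F}}\def\CG{\mathcal{G}}
\def\CI{\mathcal{I}}\def\CJ{\mathcal{J}}\def\CK{\mathcal{K}}\def\CP{\mathcal{P}}
\def\CQ{\mathcal{Q}}\def\CR{\mathcal{R}}\def\CT{\mathcal{T}}\def\CX{\mathcal{X}}

\title{A short proof of the Schauder estimate\\ for discretised regularity structures}
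\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the multilevel Schauder estimate of Erhard and Hairer for discretised regularity structures, together with their reconstruction and fixed point theorems. The analysis reduces to two elementary lemmas: an absorption inequality, and a comparison of Taylor jets at two points.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In Hairer's theory of regularity structures \cite{Hai}, a singular stochastic PDE
\[
\mathcal L u=F(u,\nabla u,\xi)
\]
is solved by rewriting it as a fixed point problem for local expansions of $u$. This requires a reconstruction operator $\CR$, which turns an expansion into a distribution, and a lift $\CK$ of the singular part $K$ of the Green's function of $\mathcal L$. Erhard and Hairer \cite{EH} carried the theory over to equations discretised at a scale $\eps$. Below that scale they only assume bounds in some unspecified seminorms.

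The main result of their analysis is the Schauder estimate \cite[Thm~4.9]{EH}. It says that, uniformly in $\eps$, the operator $\CK$ raises the order of an expansion from $\gamma$ to $\gamma+\beta$, is Lipschitz in the model, and satisfies $\CR\CK=K\CR$ up to an error of order $\gamma+\beta$ at scale $\eps$. It rests on their reconstruction theorem \cite[Thm~3.6]{EH} and leads to their fixed point theorem \cite[Thm~6.4]{EH}. We prove these three results as Theorems~\ref{t:schauder}, \ref{t:rec} and~\ref{t:fix}, without using any earlier theorem on regularity structures.

Our hypotheses are those of \cite{EH}, except where the proofs there use more than is printed. Such places are listed in Remarks~\ref{r:conv}, \ref{r:layer}, \ref{r:kernel} and~\ref{r:soft}. For the Schauder estimate, the substantial one is the usual exclusion of non-polynomial symbols of degree $\zeta$ with $\zeta+\beta\in\N$. Without it we still obtain all assertions, but two of the bounds lose a factor of order $|\log\eps|$, see Remark~\ref{r:log}.

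\subsection{Discussion}

In the continuum, the proofs of \cite{Hai} have been simplified several times. Reconstruction can be done with semigroups \cite{OW,Hos} or with mollifiers \cite{ST,FH,CZ}. For the Schauder estimate there are the proofs of Friz and Hairer \cite{FH}, of Broux, Caravenna and Zambotti \cite{BCZ}, of Hoshino \cite{Hos}, and of Hoshino and Takano \cite{HT}. Sauer and Smith \cite{SS} obtain related estimates by blow-up, also on lattices, and Hairer and Matetski \cite{HM} treat spatial discretisations. These Schauder estimates use an actual kernel or a Liouville theorem. In \cite{EH} the jets of $K$ are abstract operators known only through inequalities, and we know of no proof in that generality other than the original one.

Several of our ingredients are borrowed. Partitions of unity are used for reconstruction in \cite{EH}. Our induction on scales is modelled on Davie's argument for rough differential equations \cite{Dav} and on absorption arguments in elliptic theory \cite{Sim}. Stating the analytic core without a regularity structure is the point of view of \cite{CZ,BCZ}. The splitting of $K$ at the distance between two base points, the relation \eqref{e:comm} and the treatment of $\CR\CK-K\CR$ come from \cite{Hai,EH}. Weighted bounds that remain valid beyond the distance to $\{t=0\}$ are used in \cite{HT}.

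\subsection{Strategy}

In the discrete setting $\CR f$ is given and there is a smallest scale, so nothing has to converge. Let $m(\lambda)$ be the best constant in the reconstruction bound at scale $\lambda$. Cutting a test function \emph{once} gives $m(\lambda)\le\frac12m(\lambda/L)+C$ for a large fixed $L$, so $m$ is bounded. This replaces the telescoping sum over products of partitions of unity in \cite{EH}. The same inequality replaces their Whitney decomposition near $\{t=0\}$.

Up to a harmless term, an increment of $\CK f$ is a difference of jets at two points $y$ and $z$. In \cite{EH} it is split into three terms in two different ways, and the model and $f$ are carried through all the resulting estimates. We show instead that both jets are close to the same polynomial, namely the jet at $y$ with the scales below $\|y-z\|_\s$ removed. This takes one identity for a single distribution.

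The resulting Lemma~\ref{l:jets} is linear, so it also compares two models. It involves only two points, so it is indifferent to weights. Applied to $(t,x)$ and its mirror image $(-t,x)$, it yields the small factor needed for the contraction. The fixed point theorem therefore needs neither the third range of scales in \cite[Thm~4.26]{EH} nor the induction on the degree and the telescoping sum in \cite[Lem.~6.2]{EH}.

\subsection{Structure of the article}

Section~\ref{S2} recalls the framework. Sections~\ref{S3} and~\ref{S4} prove the reconstruction theorem and the Schauder estimate. Their two subsections are only needed for the fixed point theorem in Section~\ref{S5}.

\subsection{Notation}

Fix a scaling $\s\in\N_{\ge1}^d$, put $|\s|=\sum_i\s_i$ and $\|z\|_\s=\max_i|z_i|^{1/\s_i}$, and let $B(z,\lambda)$ denote the closed balls of this metric. We write $\K^a$ for the $a$-fattening of a compact set $\K$, and $[\phi]$ for the support of $\phi$.

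Fix a regularity structure $(A,\CT,G)$ with polynomial sector $\CP$, and $r>|\min A|$. The set $\Phi_z^\lambda$ consists of the functions $y\mapsto\lambda^{-|\s|}\phi\big((\lambda^{-\s_i}(y_i-z_i))_i\big)$ with $\|\phi\|_{\mathcal C^r}\le1$ and $[\phi]\subset B(0,1)$. We denote by $\CQ_\zeta$, $\CQ_{<\zeta}$, $\CQ_{\ge\zeta}$ the projections of $\CT$ onto the indicated degrees, and set
\[
|a|_\lambda=\max_\zeta\lambda^\zeta\|\CQ_\zeta a\|.
\]
If the components of $a$ have degrees in $[\theta,\gamma]$, then
\begin{equation}\label{e:scale}
(\mu/\lambda)^\gamma|a|_\lambda\le|a|_\mu\le(\mu/\lambda)^\theta|a|_\lambda\qquad(0<\mu\le\lambda).
\end{equation}
Implicit constants may depend on the structure, the exponents, the polynomial model and the constants in the assumptions, but not otherwise on $\eps$. Statements of \cite{EH} are numbered as in its first arXiv version.

\section{The discrete framework}\label{S2}

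\textbf{Convention:} We fix $\eps\in(0,1]$ and omit it from the notation. A \emph{scale} is a number in $[\eps,4]$, and a \emph{cell} is a compact set of diameter at most $2\eps$.

\begin{definition}
A \emph{discretisation} is a linear space $\CX\subset\CD'(\R^d)$ with seminorms $\|\cdot\|_{\zeta;\cc;z}\in[0,\infty]$, indexed by $\zeta\in\R$, cells $\cc$ and points $z\in\cc$. They increase with $\cc$ and satisfy
\begin{equation}\label{e:cell}
|F(\phi)|\lesssim\eps^\zeta\|F\|_{\zeta;\cc;z}\qquad(\phi\in\Phi_z^\eps,\ [\phi]\subset\cc).
\end{equation}
\end{definition}

We collect all bounds of order $\zeta$ at the point $z$ in the seminorm
\begin{equation}\label{e:point}
\|F\|_{\zeta,z}=\sup_{\lambda\in[\eps,4]}\sup_{\phi\in\Phi_z^\lambda}\lambda^{-\zeta}|F(\phi)|+\sup_{\cc\ni z}\|F\|_{\zeta;\cc;z}.
\end{equation}

\begin{definition}
A \emph{discrete model} $Z=(\Pi,\Gamma)$ consists of linear maps $\Pi_z\colon\CT\to\CX$ and elements $\Gamma_{zy}\in G$ with $\Gamma_{xy}\Gamma_{yz}=\Gamma_{xz}$ and $\Pi_z\Gamma_{zy}=\Pi_y$. For every $\gamma$ and every compact $\K$ there are smallest finite constants $\|\Pi\|_{\gamma;\K}$, $\|\Gamma\|_{\gamma;\K}$ such that
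\[
\|\Pi_z\tau\|_{\zeta,z}\le\|\Pi\|_{\gamma;\K}\|\tau\|,\qquad
|\Gamma_{zy}a|_\lambda\le\|\Gamma\|_{\gamma;\K}|a|_\lambda .
\]
Here $y,z\in\K$, $\tau\in\CT_\zeta$ with $\zeta<\gamma$, $a\in\CT_{<\gamma}$, and $\lambda=\|y-z\|_\s$ is a scale.
\end{definition}

\begin{definition}
For $f\colon\R^d\to\CT_{<\gamma}$ put $g_{zy}=f(z)-\Gamma_{zy}f(y)$ and
\[
\nn{f}^\sharp_{\gamma;\K}=\sup\big\{\lambda^{-\gamma}|g_{zy}|_\lambda:\ y,z\in\K,\ \lambda=\|y-z\|_\s\text{ a scale}\big\}.
\]
We are also given small-scale seminorms $\nn{f}^\flat_{\gamma;\K}$, increasing in $\K$. The space $\CD^\gamma_\eps$ consists of those $f$ for which $\nn f_{\gamma;\K}=\nn f^\sharp_{\gamma;\K}+\nn f^\flat_{\gamma;\K}$ is finite for all $\K$.
\end{definition}

We will compare $(Z,f)$ with a second pair $(\bar Z,\bar f)$, all of whose associated objects carry a bar. The distances $\|\Pi;\bar\Pi\|$, $\|\Gamma;\bar\Gamma\|$ and $\nn{f;\bar f}=\nn{f;\bar f}^\sharp+\nn{f;\bar f}^\flat$ are obtained by inserting $\Pi-\bar\Pi$, $\Gamma-\bar\Gamma$ and $g-\bar g$ above. They may contain further non-negative small-scale terms, increasing in $\K$, whose form plays no role.

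The model $\bar Z$ is always discrete. In the \emph{mixed case}, $Z$ is a continuous model in the sense of \cite{Hai}, viewed as a discrete one with $\CX=\CD'(\R^d)$ and the usual seminorms below scale $\eps$. A difference $F-\bar F$ then has no cell seminorms. We drop them from \eqref{e:point}, and any assumed bound on them stands for its consequence \eqref{e:cell}.

For $a,\bar a\in\CT_{<\gamma}$ and $\lambda>0$, the definitions give
\begin{align}
\lambda^\zeta\|\Pi_z\CQ_\zeta a\|_{\zeta,z}&\le\|\Pi\|\,|a|_\lambda,\label{e:one}\\
\lambda^\zeta\|\Pi_z\CQ_\zeta a-\bar\Pi_z\CQ_\zeta\bar a\|_{\zeta,z}&\le\|\bar\Pi\|\,|a-\bar a|_\lambda+\|\Pi;\bar\Pi\|\,|a|_\lambda.\label{e:two}
\end{align}
If $\lambda$ is a scale and $\phi\in\Phi_z^\lambda$, the right-hand sides therefore bound $(\Pi_za)(\phi)$ and $(\Pi_za-\bar\Pi_z\bar a)(\phi)$ up to a constant. Accordingly, we set
\[
M(\K)=\|\Pi\|_{\gamma;\K^1}\nn f_{\gamma;\K},\qquad
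\Delta(\K)=\|\bar\Pi\|_{\gamma;\K^1}\nn{f;\bar f}_{\gamma;\K}+\|\Pi;\bar\Pi\|_{\gamma;\K^1}\nn f_{\gamma;\K}.
\]

\begin{remark}\label{r:conv}
Two of our conventions are implicit in \cite{EH}. First, seminorms increase with the set on which they are taken, and this set contains the base point. Second, scales stop at $1$ in the definitions there, but \cite[Ass.~4.3]{EH} involves test functions reaching distance $4$ from the base point, to which the model bounds are then applied. We let scales run up to $4$ and fatten compact sets as the assumptions dictate.
\end{remark}

\section{The reconstruction theorem}\label{S3}

The reconstruction operator is part of the data, and it is controlled at scale $\eps$ by \cite[Ass.~3.1, 3.4]{EH}.

\begin{assumption}\label{a:rec}
For each model and each $\gamma>0$ there is a linear map $\CR\colon\CD^\gamma_\eps\to\CX$ such that the remainders $E_z=\CR f-\Pi_zf(z)$ satisfy, for all cells $\cc\ni z$,
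\[
\|E_z\|_{\gamma;\cc;z}\lesssim\|\Pi\|_{\gamma;\cc^1}\nn f^\flat_{\gamma;\cc},\qquad
\|E_z-\bar E_z\|_{\gamma;\cc;z}\lesssim\Delta(\cc).
\]
\end{assumption}

\begin{theorem}\label{t:rec}
Let $\gamma>0$, let $\lambda$ be a scale, let $\phi\in\Phi_z^\lambda$ and put $S=[\phi]\cup\{z\}$. Then
\[
|E_z(\phi)|\lesssim\lambda^\gamma M(S),\qquad|(E_z-\bar E_z)(\phi)|\lesssim\lambda^\gamma\Delta(S).
\]
The second bound holds both for two discrete models and in the mixed case.
\end{theorem}

We first describe how to \emph{cut} $\phi\in\Phi_z^\lambda$ at a scale $\mu\le\lambda$. Fix a smooth partition of unity made of lattice translates of a function supported in $B(0,\frac12)$, dilate it by $\mu$, and multiply it by $\phi$. This writes $\phi$ as a sum of $O((\lambda/\mu)^{|\s|})$ non-zero pieces $\psi$, each supported in a subset of $[\phi]$ of diameter at most $\mu$. By Leibniz's rule,
\begin{equation}\label{e:cut}
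\psi\in C(\mu/\lambda)^{|\s|}\,\Phi_y^\nu\qquad\text{whenever }[\psi]\subset B(y,\nu)\text{ and }\nu\le\mu .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:rec}]
Fix any compact set $S$ and write $M=M(S)$. Let $m(\lambda)$ be the supremum of $\lambda^{-\gamma}|E_z(\phi)|$ over all $z\in S$ and all $\phi\in\Phi_z^\lambda$ supported in $S$. Assumption~\ref{a:rec} and \eqref{e:cell} give $m(\eps)\lesssim M$.

Cut such a $\phi$ at scale $\mu$ and consider a piece $\psi$. If $[\psi]\subset B(z,\eps)$, then $|E_z(\psi)|\lesssim(\mu/\lambda)^{|\s|}\eps^\gamma M$ by \eqref{e:cut}. Otherwise, pick $y\in[\psi]$ with $\eps<\|y-z\|_\s\le\lambda$. Then
\begin{equation}\label{e:shift}
E_z=E_y+\Pi_yg_{yz},
\end{equation}
and \eqref{e:scale} gives $|g_{yz}|_\mu\le(\lambda/\mu)^r|g_{yz}|_\lambda\le(\lambda/\mu)^r\lambda^\gamma\nn f_{\gamma;S}$. Hence, by \eqref{e:cut} and \eqref{e:one},
\[
|E_z(\psi)|\lesssim(\mu/\lambda)^{|\s|}\big(\mu^\gamma m(\mu)+(\lambda/\mu)^r\lambda^\gamma M\big).
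\]
Adding up the pieces, we find $m(\lambda)\lesssim(\mu/\lambda)^\gamma m(\mu)+(\lambda/\mu)^rM$, and Lemma~\ref{l:absorb} below yields $m\lesssim M$.

For the second bound, define $m$ with $E-\bar E$ and replace $M$ by $\Delta(S)$. The last term of \eqref{e:shift} becomes $\Pi_yg_{yz}-\bar\Pi_y\bar g_{yz}$, and \eqref{e:two} takes the place of \eqref{e:one}. Nothing else changes.
\end{proof}

\begin{lemma}\label{l:absorb}
Let $a>0$ and $b\ge0$. Suppose that $m\colon[\eps,4]\to[0,\infty]$ satisfies $m(\eps)\le CM$ and
\[
m(\lambda)\le C(\mu/\lambda)^am(\mu)+C(\lambda/\mu)^bM\qquad\text{for all scales }\mu\le\lambda .
\]
Then $m\le C'M$, where $C'$ depends only on $a$, $b$ and $C$.
\end{lemma}

\begin{proof}
Choose $L>1$ with $CL^{-a}\le\frac12$ and put $C'=C^2+2CL^b$. For $\lambda\le L\eps$, take $\mu=\eps$. For larger $\lambda$, the choice $\mu=\lambda/L$ gives $m(\lambda)\le\frac12m(\lambda/L)+\frac12C'M$, and the claim follows by induction.
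\end{proof}

Together with Assumption~\ref{a:rec}, the theorem shows that
\begin{equation}\label{e:E}
\|E_z\|_{\gamma,z}\lesssim M(B(z,4)),\qquad\|E_z-\bar E_z\|_{\gamma,z}\lesssim\Delta(B(z,4)).
\end{equation}

\subsection{Reconstruction with a weight at time zero}\label{S31}

Write $z=(t,x)$ and $\rho(z)=1\wedge|t|^{1/\s_1}$, fix $t_*\in(0,1]$, and let $O=\{t\le t_*\}$.

\medskip\noindent
\textbf{Convention:} Here and in Section~\ref{S5}, all points, cells and supports lie in $O$, including those in \eqref{e:point}. As in \cite[Sec.~6]{EH}, all objects and operators respect a group of spatial symmetries with compact fundamental domain, so norms are taken over all of space. The quantities $\nn Z=\|\Pi\|+\|\Gamma\|$ and $\nn{Z;\bar Z}=\|\Pi;\bar\Pi\|+\|\Gamma;\bar\Gamma\|$ are taken at the highest order that occurs, over a fixed slab containing $\{|t|\le1\}$. Constants may depend on $\nn Z$ and $\nn{\bar Z}$, but not on $t_*$.
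\medskip

Call $y,z$ \emph{close} if $\lambda=\|y-z\|_\s$ and $\rho=\rho(y)\wedge\rho(z)$ satisfy $\eps\le\lambda\le\rho$. Close points lie on the same side of $\{t=0\}$, and $\rho(y),\rho(z)\le2\rho$.

\begin{definition}
The norm of $\CD^{\gamma,\eta}_\eps$ is $\nn f_{\gamma,\eta}=\nn f^\sharp_{\gamma,\eta}+\nn f^\flat_{\gamma,\eta}$. The second term is a given seminorm, and the first is the least $C$ such that
\[
\|\CQ_\zeta f(z)\|\le C\rho(z)^{(\eta-\zeta)\wedge0}\quad(\rho(z)\ge\eps),\qquad
|g_{zy}|_\lambda\le C\lambda^\gamma\rho^{\eta-\gamma}\quad(y,z\text{ close}).
\]
Distances are defined in the same way from $f-\bar f$ and $g-\bar g$.
\end{definition}

Let $\gamma>0$, and let $f,\bar f\in\CD^{\gamma,\eta}_\eps$ vanish for $t<0$ and take values in a sector $V$ of regularity $\alpha\le0$. Suppose that
\[
\theta:=\alpha\wedge\eta>-\s_1,
\]
and put $M=\nn f_{\gamma,\eta}$ and $\Delta=\nn{f;\bar f}_{\gamma,\eta}+\nn{Z;\bar Z}M$. For $\rho(z)\ge\eps$, and for close points respectively,
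\begin{equation}\label{e:w}
|f(z)|_{\rho(z)}\le M\rho(z)^\theta,\qquad|g_{zy}|_\lambda\le M\lambda^\gamma\rho^{\theta-\gamma}.
\end{equation}
The differences $f-\bar f$ and $g-\bar g$ satisfy the same bounds with $\Delta$ in place of $M$.

\begin{assumption}\label{a:w}
For all cells $\cc\ni z$ one has $\|\CR f\|_{\theta;\cc;z}\lesssim M$, and also $\|E_z\|_{\gamma;\cc;z}\lesssim M\rho(z)^{\theta-\gamma}$ if $\rho(z)\ge\eps$. The same bounds with $\Delta$ hold for $\CR f-\bar\CR\bar f$ and $E_z-\bar E_z$.
\end{assumption}

\begin{remark}\label{r:layer}
The first bound is \cite[Ass.~3.13]{EH}. For $\rho(z)\ge6\eps$ the second is the combination of \cite[Ass.~3.1, 3.4, 3.7]{EH}. For $\eps\le\rho(z)<6\eps$ it is not stated there, but it is needed for the last dyadic piece of the kernel in \cite[Thm~4.26]{EH}. In this layer it follows from the first bound and \eqref{e:w} whenever $\|F\|_{\zeta;\cc;z}=\eps^{-\zeta}\sup_\cc|F|$, as in the first three examples of \cite{EH}. For continuous models it follows from \cite[Sec.~6.1]{Hai}.
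\end{remark}

\begin{proposition}\label{p:w}
If $\rho=\rho(z)\ge\eps$, then $\|E_z\|_{\gamma,z}\lesssim M\rho^{\theta-\gamma}$ and $\|E_z-\bar E_z\|_{\gamma,z}\lesssim\Delta\rho^{\theta-\gamma}$.
\end{proposition}

\begin{proof}
The cell seminorms are bounded by assumption, so we must show that
\begin{equation}\label{e:wE}
|E_z(\phi)|\lesssim M\rho^{\theta-\gamma}\lambda^\gamma\qquad(\phi\in\Phi_z^\lambda).
\end{equation}
For scales $\lambda\le\rho/4$ this is the proof of Theorem~\ref{t:rec} on $S=B(z,\rho/4)\cap O$. Its two inputs, the bounds on $m(\eps)$ and on $g$, hold there with the constant $M\rho^{\theta-\gamma}$.

Next, let $m(\lambda)$ be the supremum of $\lambda^{-\theta}|\CR f(\phi)|$ over all test functions of scale $\lambda$, so that $m(\eps)\lesssim M$. Cut $\phi$ at scale $\mu$. If a piece $\psi$ has a point $y\in[\psi]$ with $\rho(y)\ge4\mu$, write $\CR f=E_y+\Pi_yf(y)$. The case just proved and the bound $|f(y)|_\mu\le M\mu^\theta$ give $|\CR f(\psi)|\lesssim(\mu/\lambda)^{|\s|}M\mu^\theta$. The other pieces lie in $\{\rho<4\mu\}$, so there are only $O((\lambda/\mu)^{|\s|-\s_1})$ of them. Thus
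\[
m(\lambda)\lesssim(\mu/\lambda)^{\s_1+\theta}m(\mu)+(\lambda/\mu)^{-\theta}M,
\]
and $m\lesssim M$ by Lemma~\ref{l:absorb}. For $\lambda>\rho/4$ we conclude that $|E_z(\phi)|\lesssim M\lambda^\theta+|f(z)|_\lambda$, which implies \eqref{e:wE} by \eqref{e:scale} and \eqref{e:w}. For the differences, replace $M$ by $\Delta$ and \eqref{e:one} by \eqref{e:two}.
\end{proof}

\section{Convolution operators}\label{S4}

Fix a sector $V$ and $\beta,\gamma>0$ with $\gamma+\beta\notin\N$. Put $q=\lceil\gamma+\beta\rceil$, and let $N$ be minimal with $2^{-N}\le\eps$. We are given a linear operator $K$ on $\CX$ and, for $0\le n\le N$, linear maps $F\mapsto T_{n,\zeta}F(z)\in\CP_{<\zeta+\beta}$. They play the role of the Taylor jets at $z$ of the dyadic pieces of $KF$. For $n=N$ they need only be defined when $\|F\|_{\zeta,z}<\infty$. We set
\[
T_\zeta=\sum_{n=0}^NT_{n,\zeta},\qquad\CJ_za=\sum_\zeta T_\zeta(\Pi_z\CQ_\zeta a)(z).
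\]
From \cite[Ass.~4.1, Rem.~4.2, Defs~4.6, 4.7]{EH} we retain the following.

\begin{assumption}\label{a:alg}
All discrete models agree on $\CP$ with a fixed polynomial model, for which every $\Pi_z$ is injective and $\|\Pi\|\gtrsim1$. There is a linear map $\CI\colon V\to\CT$, bounded from $V_\zeta$ to $\CT_{\zeta+\beta}$, with $(\Gamma\CI-\CI\Gamma)V\subset\CP$ for $\Gamma\in G$. The models realise $K$, that is,
\begin{equation}\label{e:real}
\Pi_z(\CI+\CJ_z)=K\Pi_z\quad\text{on }V.
\end{equation}
\end{assumption}

\begin{assumption}\label{a:T}
The following hold for $\zeta\le\gamma$ and $n<N$.
\begin{enumerate}
\item One has $T_{n,\zeta}=\CQ_{<\zeta+\beta}T_{n,\gamma}$ and
\begin{equation}\label{e:T1}
\|\CQ_kT_{n,\gamma}F(z)\|\lesssim2^{n(k-\beta-\zeta)}\|F\|_{\zeta,z}.
\end{equation}
The same bound with $n=N$ holds for $T_{N,\zeta}$.
\item If $\lambda=\|y-z\|_\s\in[\eps,2^{-n}]$, then
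\begin{equation}\label{e:T2}
|T_{n,\gamma}F(z)-\Gamma_{zy}T_{n,\gamma}F(y)|_\lambda\lesssim\lambda^q2^{n(q-\beta-\zeta)}\|F\|_{\zeta,z}.
\end{equation}
\item For cells $\cc\ni z$, one has $\|KF-\Pi_zT_\gamma F(z)\|_{\gamma+\beta;\cc;z}\lesssim\|F\|_{\gamma,z}$.
\item If $\tau\in V_\zeta$ and $\zeta+\beta\in\N$, then $\CQ_{\zeta+\beta}T_{n,\gamma}(\Pi_z\tau)(z)=0$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{r:kernel}
Items 1--3 are obtained by inserting \eqref{e:point} into the first four items of \cite[Ass.~4.3]{EH}. The fourth of those lets the base point of a cell seminorm move. We read it at $z$, the only base point at which Assumption~\ref{a:rec} controls $E_z$. In the first three examples of \cite{EH} the seminorms do not depend on the base point.

For polynomial $\tau$, item 4 is contained in \cite[Ass.~4.5]{EH}. The proof of \cite[Thm~4.9]{EH} tacitly supposes that no other $\tau$ has $\zeta+\beta\in\N$, since for such a degree the bound on the term $\mathrm I_n'$ there does not decay in $n$. An exclusion of this kind is explicit in \cite[Thm~4.18]{EH}; compare also the compatibility condition in \cite{BCZ}.
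\end{remark}

For $f\in\CD^\gamma_\eps$ with values in $V$, the convolution operator is defined by
\[
\CK f(z)=(\CI+\CJ_z)f(z)+T_\gamma E_z(z)\in\CI V+\CP.
\]
As in \cite[Ass.~4.8]{EH}, the small-scale part of the Schauder estimate is a hypothesis. We give it the same right-hand side as the conclusion.

\begin{assumption}\label{a:small}
One has $\nn{\CK f}^\flat_{\gamma+\beta;\K}\lesssim M(\K^4)$ and $\nn{\CK f;\bar\CK\bar f}^\flat_{\gamma+\beta;\K}\lesssim\Delta(\K^4)$.
\end{assumption}

\begin{theorem}\label{t:schauder}
Let $Z$ and $\bar Z$ be discrete models satisfying Assumptions~\ref{a:rec}, \ref{a:alg}, \ref{a:T} and~\ref{a:small}. Then $\CK$ maps $\CD^\gamma_\eps(V)$ into $\CD^{\gamma+\beta}_\eps$, and for every compact $\K$,
\begin{equation}\label{e:schauder}
\nn{\CK f}_{\gamma+\beta;\K}\lesssim M(\K^4),\qquad
\nn{\CK f;\bar\CK\bar f}_{\gamma+\beta;\K}\lesssim\Delta(\K^4).
\end{equation}
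Moreover, $\CR\CK f=K\CR f+A^\eps f$, where for all cells $\cc\ni z$,
\begin{equation}\label{e:A}
\|A^\eps f\|_{\gamma+\beta;\cc;z}\lesssim\|\Pi\|_{\gamma+\beta;\cc^1}M(\cc^4).
\end{equation}
\end{theorem}

The analysis is contained in the following lemma, which we prove after deducing the theorem.

\begin{lemma}\label{l:jets}
Let $\lambda=\|y-z\|_\s$ be a scale and let $F=\sum_{\zeta\le\gamma}F_\zeta$ be a finite sum in $\CX$. Suppose that $\CQ_{\zeta+\beta}T_{n,\gamma}F_\zeta(z)=0$ for $n<N$ whenever $\zeta+\beta\in\N$. Then
\[
\Big|\sum_\zeta T_\zeta F_\zeta(z)-\Gamma_{zy}T_\gamma F(y)\Big|_\lambda
\lesssim\sum_\zeta\lambda^{\zeta+\beta}\|F_\zeta\|_{\zeta,z}+\lambda^{\gamma+\beta}\|F\|_{\gamma,y}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:schauder}]
On $V$ we have
\begin{equation}\label{e:comm}
\Gamma_{zy}(\CI+\CJ_y)=(\CI+\CJ_z)\Gamma_{zy}.
\end{equation}
Indeed, the two sides differ by a polynomial, $\Pi_z$ maps both to $K\Pi_y$, and $\Pi_z$ is injective on $\CP$. The increment $h_{zy}=\CK f(z)-\Gamma_{zy}\CK f(y)$ is therefore
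\begin{equation}\label{e:inc}
h_{zy}=\CI g_{zy}+\big[\CJ_zg_{zy}+T_\gamma E_z(z)-\Gamma_{zy}T_\gamma E_y(y)\big].
\end{equation}
Clearly $|\CI g_{zy}|_\lambda\lesssim\lambda^\beta|g_{zy}|_\lambda$. Since $E_y=E_z+\Pi_zg_{zy}$, the bracket is the expression in Lemma~\ref{l:jets} for
\[
F=E_y,\qquad F_\gamma=E_z,\qquad F_\zeta=\Pi_z\CQ_\zeta g_{zy}\quad(\zeta<\gamma).
\]
The hypothesis of the lemma is item 4 of Assumption~\ref{a:T}. With \eqref{e:one} we obtain
\begin{equation}\label{e:key}
|h_{zy}|_\lambda\lesssim\lambda^\beta\|\Pi\|\,|g_{zy}|_\lambda+\lambda^{\gamma+\beta}\sum_{w\in\{y,z\}}\|E_w\|_{\gamma,w}.
\end{equation}
The two models share the operators $T_{n,\zeta}$ and the action of $\Gamma$ on $\CP$. We may thus apply the lemma to $F_\zeta-\bar F_\zeta$, and \eqref{e:two} gives
\begin{equation}\label{e:key2}
\begin{split}
|h_{zy}-\bar h_{zy}|_\lambda\lesssim{}&\lambda^\beta\big(\|\bar\Pi\|\,|g_{zy}-\bar g_{zy}|_\lambda+\|\Pi;\bar\Pi\|\,|g_{zy}|_\lambda\big)\\
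&+\lambda^{\gamma+\beta}\sum_{w\in\{y,z\}}\|E_w-\bar E_w\|_{\gamma,w}.
\end{split}
\end{equation}
Inserting \eqref{e:E} and adding Assumption~\ref{a:small} proves \eqref{e:schauder}. Finally, by \eqref{e:real},
\[
\CR\CK f-K\CR f=\big(\CR\CK f-\Pi_z\CK f(z)\big)-\big(KE_z-\Pi_zT_\gamma E_z(z)\big).
\]
The first term is bounded by Assumption~\ref{a:rec} at order $\gamma+\beta$ and Assumption~\ref{a:small}. The second is bounded by item 3 of Assumption~\ref{a:T} and \eqref{e:E}. This proves \eqref{e:A}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:jets}]
Note that $2^n\lambda<1$ forces $n<N$. We compare all jets with the coarse jet at $y$,
\[
UF=\sum_{2^n\lambda<1}T_{n,\gamma}F(y).
\]
For each $\zeta$ we have the identity
\begin{equation}\label{e:id}
\begin{split}
T_\zeta F_\zeta(z)-\Gamma_{zy}UF_\zeta={}&\sum_{2^n\lambda\ge1}T_{n,\zeta}F_\zeta(z)-\sum_{2^n\lambda<1}\CQ_{\ge\zeta+\beta}T_{n,\gamma}F_\zeta(z)\\
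&+\sum_{2^n\lambda<1}\big(T_{n,\gamma}F_\zeta(z)-\Gamma_{zy}T_{n,\gamma}F_\zeta(y)\big).
\end{split}
\end{equation}
By \eqref{e:T1} and \eqref{e:T2}, the component of degree $k$ of each summand is bounded in $|\cdot|_\lambda$ by a multiple of
\[
(2^n\lambda)^{j-\zeta-\beta}\,\lambda^{\zeta+\beta}\|F_\zeta\|_{\zeta,z},
\]
where $j=k$ in the first two sums and $j=q$ in the third. The exponent $j-\zeta-\beta$ is negative in the first sum. It is positive in the other two, because the component $k=\zeta+\beta$ of the second sum vanishes and $q>\gamma+\beta$. Summing these geometric series gives
\begin{equation}\label{e:z}
|T_\zeta F_\zeta(z)-\Gamma_{zy}UF_\zeta|_\lambda\lesssim\lambda^{\zeta+\beta}\|F_\zeta\|_{\zeta,z}.
\end{equation}
The polynomial $p=T_\gamma F(y)-UF$ is the first sum in \eqref{e:id} with $(F,\gamma,y)$ in place of $(F_\zeta,\zeta,z)$. Hence
\begin{equation}\label{e:y}
|\Gamma_{zy}T_\gamma F(y)-\Gamma_{zy}UF|_\lambda\lesssim|p|_\lambda\lesssim\lambda^{\gamma+\beta}\|F\|_{\gamma,y}.
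\end{equation}
Since $UF=\sum_\zeta UF_\zeta$, the lemma follows from \eqref{e:z} and \eqref{e:y}.
\end{proof}

\begin{remark}\label{r:log}
Without item 4 of Assumption~\ref{a:T}, the second sum in \eqref{e:id} contains at most $N$ further terms, with exponent zero. Then \eqref{e:schauder} holds with an extra factor $N+1$, while the mapping property and \eqref{e:A} are unaffected. Since all other terms are bounded uniformly in $\eps$, the factor can be removed exactly when the sum of these further terms obeys the desired bound.
\end{remark}

\subsection{Comparison with a continuous model}

In the mixed case each model has its own polynomial model and its own jets, $T$ for $Z$ and $\bar T$ for $\bar Z$. Both satisfy Assumptions~\ref{a:alg} and~\ref{a:T}, and they are related as in \cite[Ass.~4.22]{EH}.

\begin{assumption}\label{a:mixed}
There is $c_\eps\ge0$ with the following property. If the polynomials estimated in items 1 and 2 of Assumption~\ref{a:T} are formed with $(T,\Gamma,F)$ and with $(\bar T,\bar\Gamma,\bar F)$, then their differences obey the same bounds, with $\|F-\bar F\|_{\zeta,z}+c_\eps\|F\|_{\zeta,z}$ in place of $\|F\|_{\zeta,z}$.
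\end{assumption}

\begin{proposition}\label{p:mixed}
In the mixed case, \eqref{e:key2} holds after adding to its right-hand side $c_\eps+\|\Gamma;\bar\Gamma\|_{\gamma+\beta}$ times the right-hand side of \eqref{e:key}.
\end{proposition}

\begin{proof}
Subtract the two instances of \eqref{e:inc} and of \eqref{e:id}. By Assumption~\ref{a:mixed}, the same geometric series bound the differences of the summands, and also $p-\bar p$. In \eqref{e:y}, use $\Gamma_{zy}p-\bar\Gamma_{zy}\bar p=\bar\Gamma_{zy}(p-\bar p)+(\Gamma_{zy}-\bar\Gamma_{zy})p$. Conclude by \eqref{e:one} and \eqref{e:two}.
\end{proof}

\section{A fixed point theorem}\label{S5}

We return to the setting of Section~\ref{S31} and keep Assumptions~\ref{a:w}, \ref{a:alg}, \ref{a:T} and~\ref{a:mixed}, with $c_\eps=0$ for two discrete models. As in \cite[Sec.~6]{EH}, the kernel is non-anticipative.

\begin{assumption}
The value $\CK f(t,x)$ depends only on $f$ up to time $t$. For $y,z\in O$, the bounds on the jets hold with the convention of Section~\ref{S31}.
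\end{assumption}

Fix $\gamma'<\gamma+\beta$, $\eta'<\theta+\beta$ and $0<\kappa\le\theta+\beta-\eta'$.

\begin{proposition}\label{p:short}
For $f,\bar f$ as in Section~\ref{S31}, the functions $w=\CQ_{<\gamma'}\CK f$ and $\bar w=\CQ_{<\gamma'}\bar\CK\bar f$ satisfy
\begin{equation}\label{e:short}
\nn w^\sharp_{\gamma',\eta'}\lesssim t_*^{\kappa/\s_1}M,\qquad
\nn{w;\bar w}^\sharp_{\gamma',\eta'}\lesssim t_*^{\kappa/\s_1}(\Delta+c_\eps M).
\end{equation}
\end{proposition}

\begin{proof}
Since $\CK f$ vanishes for $t<0$, only positive times matter. For close points, \eqref{e:key}, \eqref{e:w} and Proposition~\ref{p:w} give
\begin{equation}\label{e:h}
|h_{zy}|_\lambda\lesssim M\rho^{\theta+\beta}(\lambda/\rho)^{\gamma+\beta}.
\end{equation}
Now let $z=(t,x)$ with $t>0$ and $\rho=\rho(z)\ge\eps$, and apply \eqref{e:key} with $y=(-t,x)$. Here $\rho(y)=\rho$ and $\lambda=2^{1/\s_1}\rho$, while $g_{zy}=f(z)$ and $h_{zy}=\CK f(z)$. The same three bounds thus give
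\begin{equation}\label{e:mirror}
|\CK f(z)|_\rho\lesssim M\rho^{\theta+\beta}.
\end{equation}
For close points we have
\[
w(z)-\Gamma_{zy}w(y)=\CQ_{<\gamma'}\big(h_{zy}+\Gamma_{zy}\CQ_{\ge\gamma'}\CK f(y)\big).
\]
By \eqref{e:h}, \eqref{e:mirror} and \eqref{e:scale}, this is bounded in $|\cdot|_\lambda$ by a multiple of $M\rho^{\theta+\beta}(\lambda/\rho)^{\gamma'}$. Since $\rho^{\theta+\beta}\le t_*^{\kappa/\s_1}\rho^{\eta'}$, this bound and \eqref{e:mirror} prove the first claim.

Using \eqref{e:key2} or Proposition~\ref{p:mixed} instead of \eqref{e:key}, we get \eqref{e:h} and \eqref{e:mirror} for the differences, with $\Delta+c_\eps M$ in place of $M$. The truncation produces one more term, $(\Gamma_{zy}-\bar\Gamma_{zy})\CQ_{\ge\gamma'}\CK f(y)$, which obeys the same bound with the constant $\nn{Z;\bar Z}M\le\Delta$.
\end{proof}

Let $W$ be a sector containing $\CQ_{<\gamma'}(\CI V+\CP)$. The equation of \cite[Thm~6.4]{EH} is
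\begin{equation}\label{e:fix}
u=\CG\CF(u)+v,\qquad\CG=\CQ_{<\gamma'}(\CK-\CA+R_{\gamma'}\CR)\mathbf 1_{t\ge0},
\end{equation}
posed in $\CD^{\gamma',\eta'}_\eps(W)$. The linear, polynomial-valued operators $\CA$ and $R_{\gamma'}$ lift $A^\eps$ and the smooth part of the Green's function. For a continuous model, $\CA=0$.

\begin{assumption}\label{a:fix}\leavevmode
\begin{enumerate}
\item For some $\kappa$ as above, the bounds \eqref{e:short} hold, on bounded sets, for the small-scale seminorms of $w$ and for the full norms of $\CQ_{<\gamma'}\CA f$ and $R_{\gamma'}\CR f$. In the mixed case, the only difference bound required is the large-scale one for $R_{\gamma'}\CR f$. Multiplication by $\mathbf 1_{t\ge0}$ is bounded for norms and distances.
\item Distances are subadditive under sums. For a fixed model, the distance is the norm of the difference, and the space is complete modulo elements of norm zero.
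\end{enumerate}
\end{assumption}

\begin{remark}\label{r:soft}
Item 1 collects the standing hypotheses of \cite[Sec.~6]{EH}, namely Assumptions 6.1 and 6.3 and the hypothesis of Lemma 6.2 there, read in the space in which \eqref{e:fix} is posed. Item 2 is not stated in \cite{EH}, but it is needed for the contraction argument of \cite[Thm~7.8]{Hai}, to which the proof there refers. That argument gives uniqueness in a ball, and this is the form in which we prove uniqueness.
\end{remark}

\begin{theorem}\label{t:fix}
Let $\CF\colon\CD^{\gamma',\eta'}_\eps(W)\to\CD^{\gamma,\eta}_\eps(V)$ act pointwise. Suppose that on bounded sets, uniformly in $t_*$, it is bounded and satisfies
\[
\nn{\CF(u);\CF(\bar u)}_{\gamma,\eta}\lesssim\nn{u;\bar u}_{\gamma',\eta'}+\nn{Z;\bar Z}.
\]
For every $\Lambda>0$ and all sufficiently small $t_*>0$, independently of $\eps$, the following holds. Whenever $Z$ and $v$ have norm at most $\Lambda$, equation \eqref{e:fix} has exactly one solution of norm at most $2\Lambda$. For two discrete models,
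\[
\nn{u;\bar u}_{\gamma',\eta'}\lesssim\nn{v;\bar v}_{\gamma',\eta'}+\nn{Z;\bar Z}.
\]
In the mixed case, with $\|\bar\CA\|$ the operator norm of the corresponding term of $\bar\CG$,
\begin{equation}\label{e:conv}
\nn{u;\bar u}^\sharp_{\gamma',\eta'}\lesssim\nn{v;\bar v}_{\gamma',\eta'}+\nn{Z;\bar Z}+c_\eps+\|\bar\CA\|+\nn{u;\bar u}^\flat_{\gamma',\eta'}.
\end{equation}
\end{theorem}

\begin{remark}
The last term of \eqref{e:conv} does not appear in \cite{EH}. With the definitions there it is at most $4\Lambda$, while the mixed distance $\nn{Z;\bar Z}$ of \cite[Def.~2.11]{EH} dominates the positive constant $\sup_\phi|(\Pi_z\mathbf 1)(\phi)|$. The term can then be dropped, and the mixed Lipschitz bound on $\CF$ follows from boundedness. We keep it because the proof applies to any smaller distances for which the assumptions hold.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:fix}]
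By Proposition~\ref{p:short} and Assumption~\ref{a:fix}, there is $C=C(\Lambda)$ such that, on the ball of radius $2\Lambda$,
\[
\nn{\CG\CF(u)}\le Ct_*^{\kappa/\s_1},\qquad
\nn{\CG\CF(u);\bar\CG\CF(\bar u)}\le Ct_*^{\kappa/\s_1}\big(\nn{u;\bar u}+\nn{Z;\bar Z}\big).
\]
Take $t_*$ so small that $Ct_*^{\kappa/\s_1}\le\Lambda\wedge\frac12$. With $\bar Z=Z$, these bounds show that $u\mapsto\CG\CF(u)+v$ is a contraction of the ball. For two solutions they give
\[
\nn{u;\bar u}\le\nn{v;\bar v}+\tfrac12\big(\nn{u;\bar u}+\nn{Z;\bar Z}\big).
\]
In the mixed case we bound the term containing $\bar\CA$ on its own and obtain, for $t_*$ small,
\[
\nn{u;\bar u}^\sharp\le\nn{v;\bar v}+C\|\bar\CA\|+\tfrac12\big(\nn{u;\bar u}^\sharp+\nn{u;\bar u}^\flat+\nn{Z;\bar Z}+c_\eps\big).
\]
Rearranging the last two inequalities completes the proof.
\end{proof}

\appendix
\section{Norm index}

\begin{center}
\begin{tabular}{ll}\toprule
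Symbol & Meaning\\\midrule
$|a|_\lambda$ & Size of $a\in\CT$ at scale $\lambda$\\
$\|F\|_{\zeta;\cc;z}$ & Given seminorm of $F\in\CX$ on the cell $\cc$\\
$\|F\|_{\zeta,z}$ & All bounds of order $\zeta$ at $z$, see \eqref{e:point}\\
$\nn f^\sharp$, $\nn f^\flat$ & Parts of $\nn f$ above and below scale $\eps$\\
$\nn Z$, $\nn{Z;\bar Z}$ & Size of a model, distance between two models\\
$M$, $\Delta$ & Size of $(Z,f)$, distance from $(Z,f)$ to $(\bar Z,\bar f)$\\\bottomrule
\end{tabular}
\end{center}

\end{document}
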